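\documentclass[prc,floatfix]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Tb}{\bar{T}}
\newcommand{\Tav}{T_{\rm av}}

\begin{document}

\title{Power-Law Quark Matter from Parton Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the power-law spectrum of a massless plasma from the ordinary
relativistic Boltzmann equation with scale invariant parton production.
The spectrum approaches a unique superposition of thermal distributions, with
an increased energy and entropy per particle and with a power fixed by the
inclusive cross section. For collinear emission we obtain $E/N$ in closed form.
The known Tsallis relation between $E/N$, slope and power is its sharp lower
bound, and $E/N=1$ GeV can be combined with a slope of 175 MeV for every power
above 8.42. We also find all scaling collision laws whose attractor is exactly a
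Tsallis distribution. Their power is $9/2$ or $11/2$.
\end{abstract}

\maketitle

\section{Introduction}

Hadrons from relativistic heavy-ion collisions carry information about the quark
matter they were formed of. Their yields point to an energy per particle of about
1 GeV \cite{CR}, and their spectra pass from a nearly exponential shape into a
power law. A massless quark-gluon plasma (QGP) in equilibrium has no such tail,
and with $E/N=3T$ it reaches only half of this energy at $T=175$ MeV.
Bir\'o and Purcsel \cite{BP} noticed that the two facts may be related. For
partons of energy $k$ following a Tsallis distribution \cite{Tsallis} one has
\be
 f(k)\propto(1+k/b)^{-c}, \qquad E/N = 3T_0\,\frac{c}{c-4},
 \label{TS}
\ee
where $T_0=b/c$ is the inverse slope at $k=0$. (Our $c$ is the power of the
spectrum itself, called $c+1$ in Sec.~III of Ref.~\cite{BP}.) The values 1 GeV and
175 MeV then select the single power $c=8.42$. A variant with a logarithmic
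dispersion relation gave $c\approx 4.7$--$5.4$. In both cases the distribution was
an input. The mechanism behind it, and the value of the power, were left as open
problems.

Many mechanisms have been proposed. The Boltzmann equation yields
eq.~(\ref{TS}) if molecular chaos \cite{Lima,Lavagno} or the addition of energies
\cite{NEBE} is deformed, but the deformation contains the power. Other approaches
follow a test particle in a given medium \cite{WR,BJ}, assume fluctuations of the
temperature or of the multiplicity \cite{WW,BeckCohen,BBV}, postulate a fractal
structure \cite{Deppman1,Deppman2}, or inject particles continuously \cite{Laor}.
Hard QCD scattering accounts for the highest momenta \cite{Wong,Kapusta}, but it
does not describe the bulk. The exact solutions known for the undeformed,
homogeneous Boltzmann equation of a massless gas \cite{Bazow,Hu,Wei} involve
elastic collisions only, and they have exponential tails.

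Can a massless plasma generate the tail and the high $E/N$ by itself, with
ordinary statistics and ordinary four-momentum conservation? In this paper we
show that it can, if its partons multiply. For a constant cross section and a
scale invariant final state we reduce the nonlinear Boltzmann equation exactly to
a simple form. We prove that every isotropic initial state approaches one
power-law spectrum, under two explicit conditions on the collisions, and we
calculate the power, eq.~(\ref{POWER}). For collinear emission we obtain $E/N$ as
a function of slope and power, eq.~(\ref{MAIN}), which contains eq.~(\ref{TS}) as
its extremal case. Finally we determine when the spectrum is exactly of the Tsallis
form.

A correspondence between the elastic massless gas and Maxwell molecules was found
in Refs.~\cite{Bazow,Hu}. We extend it to arbitrary multi-parton final states.
After this step we can use the methods developed for inelastic Maxwell models
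\cite{Bobylev,GTW,EB,KB,BCG,BL} and for stochastic fixed point equations
\cite{Liu}, where attractors with power-law tails are well known. We give the
proofs for the case at hand. The reduction for parton production, its consequences
for $E/N$, the solution with $c=11/2$ and the classification of the Tsallis
solutions are, to our knowledge, new.

\section{QGP with parton multiplication}

We consider a homogeneous and isotropic gas of massless partons with density
$n(t)$, without distinguishing flavors. It is far below chemical saturation, as
expected for young parton matter \cite{Chem}, so we neglect quantum statistics and
reactions with more than two incoming partons. The total cross section $\sigma$ is
independent of the energy. In a collision of $p_1$ and $p_2$ we decompose the
four-momentum of an outgoing parton as
\be
 p = x\,p_1+y\,p_2+p_\perp, \qquad p_\perp^2=-xyM^2, \qquad M^2=2p_1\cdot p_2 .
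\ee
The azimuth $\phi$ of $p_\perp$ is uniform, and $x+y$ is twice the center of mass
energy of the parton divided by $M$. Thus $x,y\ge0$ and $0<x+y\le1$. We assume
Feynman scaling \cite{Feynman}: the inclusive distribution of $(x,y)$ does not
depend on $M$. It is symmetric in $x$ and $y$, and otherwise arbitrary. Averages
over $x,y$ refer to this distribution normalized to one. The mean number of
outgoing partons is $\bar n$, and we define
\be
 \gamma = 1-\av{x+y}.
\ee
In a {\em closed} plasma four-momentum conservation gives $\gamma=1-2/\bar n$.
We also allow for an {\em open} plasma, where some of the emitted quanta escape
and are not counted.

For any function $g$ of the parton energy the Boltzmann equation reads
\be
 \frac{d}{dt}\Big(n\av{g(k)}\Big)=\frac{\sigma n^2}{2}
 \av{(1-\cos\vartheta)\left[\bar n\,g(k')-g(k_1)-g(k_2)\right]},
 \label{BOLTZ}
\ee
where $\vartheta$ is the angle between the two independent incoming partons and $k'$
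is the energy of an outgoing one. The case $g=1$ gives
$dn/dt=\sigma n^2(\bar n-2)/2$. With the time variable
$d\tau=\bar n\sigma n\,dt/2$ we therefore get
\be
 \frac{d}{d\tau}\av{g(k)}=\av{(1-\cos\vartheta)\,g(k')}-\av{g(k)} .
 \label{NORM}
\ee
An isotropic expansion would only red-shift all energies and change the function
$\tau(t)$ \cite{Bazow}.

In order to find $k'$ we split the four-velocity of the plasma as
$U=2(k_2p_1+k_1p_2)/M^2+U_\perp$. From $U^2=1$ and
$M^2=4k_1k_2\sin^2(\vartheta/2)$ we obtain $-U_\perp^2=\cot^2(\vartheta/2)$.
Hence $k'=U\cdot p$ becomes
\be
 k'=xk_1+yk_2+2\sqrt{xy\,k_1k_2}\;\zeta, \qquad \zeta=\cos(\vartheta/2)\cos\phi .
\ee
With the weight $1-\cos\vartheta$, the point
$\cos(\vartheta/2)\,(\cos\phi,\sin\phi)$ is distributed on the unit disk with a
density proportional to $1-\cos^2(\vartheta/2)$. The density of $\zeta$ is therefore
proportional to $(1-\zeta^2)^{3/2}$. This is also the density of the cosine between
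two random directions in six dimensions. So $k'$ is distributed as
$|\sqrt{x}\,v_1+\sqrt{y}\,v_2|^2$, where $v_1$ and $v_2$ are independent isotropic
six-vectors with $|v_i|^2=k_i$.

A sum of independent vectors calls for a Fourier transformation. The average of
$e^{i\xi\cdot v}$ over the directions of $v$, for $|\xi|^2=4u$, is $j(uk)$ with
\be
 j(z)=\frac{2J_2(2\sqrt z)}{z}=\sum_{l\ge0}\frac{2(-z)^l}{l!\,(l+2)!},
 \qquad |j(z)|\le1 .
\ee
The transform $\varphi(u)=\av{j(uk)}$ determines the spectrum. Termwise
integration shows that a Gibbs distribution has $\varphi=e^{-uT}$. In general
$\varphi'(0)=-\Tb$, where
\be
 \Tb=E/(3N).
\ee
For $g(k)=j(uk)$ the gain term in eq.~(\ref{NORM}) is simply
$\av{\varphi(xu)\varphi(yu)}$.

In a plasma there are also frequent elastic collisions at small angles. They have
$(x,y)=(1-\epsilon,\epsilon)$ or $(\epsilon,1-\epsilon)$, and we let them occur at
a rate $\kappa/\epsilon$ per parton and unit $\tau$. As usual we treat them in the
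Landau limit $\epsilon\to0$, where
\be
 \frac{\kappa}{\epsilon}\left[\varphi((1-\epsilon)u)\,\varphi(\epsilon u)-\varphi(u)\right]
 \longrightarrow -\kappa u\,(\varphi'+\Tb\varphi).
\ee
This adds the Fokker-Planck term $\kappa\av{(3\Tb-k)g'+\Tb kg''}$ to
eq.~(\ref{NORM}). It conserves number and energy, and $\kappa=0$ is allowed.

Setting $g=k$ we find $\Tb\propto e^{-\gamma\tau}$. The shape of the spectrum is
described by $\psi(u,\tau)=\varphi(u/\Tb,\tau)$, which obeys
\be
 \partial_\tau\psi=\av{\psi(xu)\psi(yu)}-(1+\kappa u)\psi+\delta\,u\,\partial_u\psi,
 \qquad \delta=\gamma-\kappa .
 \label{PSI}
\ee
With $h(\ell)=\kappa\int_0^\ell e^{\delta\ell'}d\ell'$, integration along the
characteristics gives
\be
 \psi(u,\tau)=e^{-\tau-uh(\tau)}\psi(ue^{\delta\tau},0)
 +\int_0^\tau\! d\ell\; e^{-\ell-uh(\ell)}
 \av{\psi(xue^{\delta\ell},\tau-\ell)\,\psi(yue^{\delta\ell},\tau-\ell)} .
 \label{DUH}
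\ee
The right hand side is a convex combination of products of characteristic
functions, and it preserves $\partial_u\psi(0)=-1$. Picard's iteration, in the norm
$\sup_u|\psi_1-\psi_2|/u$, therefore yields a unique solution for all $\tau$, and
this solution belongs to a positive spectrum.

\section{Attractor and power-law tail}

The late time behavior is governed by the concave function
\be
 \Lambda(s)=1-\delta s-\av{x^s+y^s}, \qquad \Lambda(1)=\kappa .
 \label{LAMBDA}
\ee
Its last term is a spectrum weighted moment, as used for cosmic ray cascades
\cite{Gaisser}. From now on we assume that
\be
 \Lambda(s)>0 \quad\mbox{for some } s>1 .
 \label{COND}
\ee
For $\kappa>0$ this always holds. For $\kappa=0$ it is equivalent to
$\av{-x\ln x-y\ln y}>\gamma$. In that case $xy>0$ with positive probability,
because otherwise Bernoulli's inequality would give $\Lambda(s)\le0$. By concavity
we can choose $s\le2$ in eq.~(\ref{COND}).

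We first construct a stationary solution. Consider a random number $\theta\ge0$
whose distribution is reproduced by the map
\be
 \theta=h(\ell)+e^{\delta\ell}\,(x\theta_1+y\theta_2).
 \label{FIX}
\ee
Here $\theta_1,\theta_2$ are copies of $\theta$, the number $\ell\ge0$ has the
density $e^{-\ell}$, and $\theta_1$, $\theta_2$, $\ell$ and $(x,y)$ are independent.
The map preserves $\av\theta=1$, since
$\av h=\kappa/(1-\delta)$ and $\av{e^{\delta\ell}}=1/(1-\delta)$. For the Laplace
transforms $\av{e^{-u\theta}}$ it contracts the distance
$\sup_u|\psi_1-\psi_2|/u^s$ \cite{GTW} by the factor
\be
 \lambda(s)=\frac{\av{x^s+y^s}}{1-\delta s}<1 .
\ee
We iterate it starting from $\theta=1$. The first step has a finite length, because
$|e^{-z}-1+z|\le z^s$ and $\delta s<1$. The iterates thus converge to a Laplace
transform $\psi_*(u)=\av{e^{-u\theta}}=1-u+O(u^s)$, and this $\theta$ solves
eq.~(\ref{FIX}). Splitting the $\ell$ integral at $\ell=\tau$ shows that $\psi_*$ is a
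stationary solution of eq.~(\ref{DUH}).

The probability $\pi_0$ of $\theta=0$ vanishes. For $\kappa>0$ this is evident. For
$\kappa=0$ eq.~(\ref{FIX}) gives $\pi_0(1-\pi_0)\,{\rm Prob}(xy>0)=0$, and
$\pi_0=1$ contradicts $\av\theta=1$. Since $e^{-u\theta}$ represents a Gibbs
distribution, we have found the self-similar solution
\be
 f_*(k)\propto \frac{n}{\Tb^3}\av{\theta^{-3}\,e^{-k/(\theta\Tb)}} .
 \label{ATTR}
\ee
The fluctuating temperature $\theta\Tb$, which is postulated in superstatistics
\cite{WW,BeckCohen}, is here a consequence of the collisions.

Now take any isotropic initial state with $0<E/N<\infty$ and put
$\Delta=|\psi-\psi_*|\le2$. Eq.~(\ref{DUH}) implies
\be
 \Delta(u,\tau)\le e^{-\tau}\Delta(ue^{\delta\tau},0)+\int_0^\tau\!d\ell\,e^{-\ell}
 \av{\Delta(xue^{\delta\ell},\tau-\ell)+\Delta(yue^{\delta\ell},\tau-\ell)} .
\ee
The functions $u^se^{-\Lambda(s)\tau}$ and $ue^{-\kappa\tau}$ satisfy this relation
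with equality. By Gronwall's lemma, a positive combination of them which bounds
$\Delta$ initially bounds it at all times. Since $\Delta(u,0)/u\to0$ for $u\to0$,
for each $\epsilon>0$ there is a constant $C$ with $\Delta(u,0)\le\epsilon u+Cu^s$.
Hence
\be
 \Delta(u,\tau)\le\epsilon u\,e^{-\kappa\tau}+Cu^se^{-\Lambda(s)\tau}.
 \label{RATE}
\ee
If the initial $\av{k^s}$ is finite, we may take $\epsilon=0$. In any case
$\Delta\to0$, and L\'evy's continuity theorem gives our first result.
{\em For every isotropic initial state of finite energy, the distribution of
$k/\Tb$ converges weakly to that of the spectrum (\ref{ATTR}).} In particular this
self-similar shape is unique.

We turn to the tail. For $\delta>0$ the concave function $\Lambda$ tends to
$-\infty$, so it has exactly one zero $a>1$, with $\Lambda'(a)<0$ and $\delta a<1$.
For $\delta\le0$ it is positive for all $s>1$, and we put $a=\infty$. We shall use
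the inequality
\be
 |(X+Y)^s-X^s-Y^s|\le(1+|s|2^{\rho-1})\,(X^{\rho-1}Y+XY^{\rho-1}),
 \qquad \rho={\rm Re}\,s>1 ,
 \label{INEQ}
\ee
for $X,Y\ge0$. It follows by estimating the increment of the power from the larger
of $X$ and $Y$ to $X+Y$. The same argument works for three terms.

Let $m(s)=\av{\theta^s}$, and let $m_i(s)$ be the same moment of the $i$-th
iterate. For $1<s<a$ the three terms in eq.~(\ref{FIX}) give
\be
 m_{i+1}(s)\le\lambda(s)\,m_i(s)+C_s\,[1+m_i(s-1)], \qquad \lambda(s)<1 .
\ee
For $s\le2$ we have $m_i(s-1)\le1$, so $m_i(s)$ stays bounded. Larger $s$ follow in
unit steps. Thus $m(s)$ is finite for $0\le s<a$. For $\delta\le0$ all moments are
finite and there is no power law. We therefore assume $\delta>0$, unless stated
otherwise.

The right hand side of eq.~(\ref{FIX}) obeys $d\theta/d\ell=\kappa+\delta\theta$.
A partial integration in $\ell$ leads to
\be
 \av{g(\theta)}-\av{g(x\theta_1+y\theta_2)}=\av{(\kappa+\delta\theta)\,g'(\theta)} .
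 \label{WEAK}
\ee
For $g=\theta^s$ and $1<{\rm Re}\,s<a$ this becomes
\be
 \Lambda(s)\,m(s)=B(s)\equiv\kappa s\,m(s-1)
 +\av{(x\theta_1+y\theta_2)^s-(x\theta_1)^s-(y\theta_2)^s}.
\ee
By eq.~(\ref{INEQ}), $B(s)$ is analytic in the wider strip $1<{\rm Re}\,s<a+1$, and
it grows at most linearly in ${\rm Im}\,s$. We have $B(a)>0$, because either
$\kappa>0$ or ${\rm Prob}(xy>0)>0$. For $1<\rho\le a$,
\be
 |\av{x^s+y^s}|\le\av{x^\rho+y^\rho}\le1-\delta\rho\le|1-\delta s| ,
\ee
with equality throughout only at $s=a$. Moreover
$|\Lambda(s)|\ge\delta\,|{\rm Im}\,s|-1$. So there is an $\eta\in(0,1)$ such that
$a$ is the only zero of $\Lambda$ in $1<{\rm Re}\,s\le a+\eta$.

The variable $\bar k=k/\Tb$ has the moments $\Gamma(s+3)\,m(s)/2$. Its probability
density is the inverse Mellin transform
\be
 W(\bar k)=\frac{1}{2\pi i}\int\! ds\;\bar k^{-s-1}\,
 \frac{\Gamma(s+3)B(s)}{2\Lambda(s)}
 =\frac{\Gamma(a+3)B(a)}{2|\Lambda'(a)|}\;\bar k^{-a-1}+O(\bar k^{-a-1-\eta}).
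\ee
In the second step we moved the contour to ${\rm Re}\,s=a+\eta$, which the
exponential decay of the Gamma function permits. Since $f_*\propto W/k^2$, we have
our second result. {\em For $\gamma>\kappa$ the attractor falls as
$f_*(k)=C k^{-c}\,[1+O(k^{-\eta})]$ with $C>0$, where}
\be
 c=a+3, \qquad \av{x^a+y^a}=1-(\gamma-\kappa)\,a, \qquad a>1 .
 \label{POWER}
\ee
The origin of the tail is simple. Multiplication cools the bulk exponentially in
$\tau$, so a parton which has avoided large losses becomes exponentially hotter
than its surroundings. The number of such partons decreases exponentially, too.

The tail needs time to develop. If the plasma starts from a Gibbs distribution, the
iteration of eq.~(\ref{DUH}) shows that it remains a superposition of Gibbs
distributions. None of them is hotter than the initial one, because
$h(\ell)+e^{\delta\ell}e^{\gamma(\tau-\ell)}\le e^{\gamma\tau}$ for $\ell\le\tau$.
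At finite times the power law therefore holds in a growing window of $k/\Tb$.

\section{Energy per particle}

The spectrum (\ref{ATTR}) has an energy dependent inverse slope $T(k)=-f_*/f_*'$.
We characterize it by $T_0=T(0)$, as in Ref.~\cite{BP}, and also by the average
over all partons, $1/\Tav=\av{1/T(k)}$. Eq.~(\ref{ATTR}) gives
\be
 \frac{E/N}{3T_0}=\frac{m(-4)}{m(-3)}, \qquad \frac{E/N}{3\Tav}=m(-1).
 \label{SLOPES}
\ee
If the moment in a numerator diverges, the corresponding inverse slope is zero.
Since $\theta$ is not constant, $\ln m(s)$ is strictly convex. With $m(0)=m(1)=1$
this implies
\be
 E/N>3\Tav\ge3T_0 .
\ee
The entropy per particle is increased as well. Let $(S/N)_T={\rm const}+3\ln T$ be
its value for a Gibbs gas of the same density. The entropy is concave in $f$, and
$\av{\ln\theta}>-\ln m(-1)$ by Jensen's inequality. Hence, for $\Tav>0$,
\be
 S/N\ge(S/N)_{\Tb}+3\av{\ln\theta}>(S/N)_{\Tav}.
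\ee
Both enhancements pointed out in Ref.~\cite{BP} thus hold for every collision law
with a power-law attractor.

Closed formulas follow when the inelastic collisions are collinear, $xy=0$. Each
outgoing parton then carries a fraction $z=x+y$ of one incoming momentum, and
eq.~(\ref{COND}) requires $\kappa>0$. We introduce
\be
 G(s)=\frac{1-\av{z^s}}{s}=\av{\int_z^1\!dv\,v^{s-1}}, \qquad G(0)=\av{-\ln z}.
\ee
The integral form shows that $G$ is strictly decreasing and strictly convex. Now
$\Lambda(s)=s\,[G(s)-\delta]$ and $\gamma=G(1)$, so
\be
 \delta=G(a), \qquad \kappa=G(1)-G(a).
 \label{KAPPA}
\ee
For a given distribution of $z$, each $a>1$ belongs to exactly one
$\kappa\in(0,\gamma)$.

We insert $g=\ln(\theta+\epsilon)$ into eq.~(\ref{WEAK}) and let $\epsilon\to0$.
Monotone convergence gives $G(0)=\kappa\,m(-1)+\delta$. Next we insert
$g=(\theta+\epsilon)^s$ for $s=-1,-2,-3$ in turn. Each step proves that the next
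moment is finite, provided $G(s)$ is. We arrive at
\be
 \kappa\,m(s-1)=[G(s)-G(a)]\,m(s), \qquad s=0,-1,-2,-3 .
\ee
This is the moment recursion known for exponential functionals of L\'evy processes
\cite{BY}. Combining it with eqs.~(\ref{SLOPES}) and (\ref{KAPPA}) we obtain
\be
 E/N=3T_0\,\frac{G(-3)-G(c-3)}{G(1)-G(c-3)}
 =3\Tav\,\frac{G(0)-G(c-3)}{G(1)-G(c-3)} ,
 \label{MAIN}
\ee
where each form holds whenever its numerator is finite. By convexity
$[G(s)-G(a)]/(a-s)$ decreases strictly with $s$. Therefore
{\em for any collinear emission spectrum}
\be
 E/N>3T_0\,\frac{c}{c-4}, \qquad E/N>3\Tav\,\frac{c-3}{c-4}.
 \label{BOUND}
\ee
The right hand sides are precisely the values for the Tsallis distribution.

These bounds are sharp. Consider an open plasma of quarks which radiate in
collisions and keep a fraction $z$ with the density $\nu z^{\nu-1}$. Then
$G(s)=1/(\nu+s)$, and eq.~(\ref{MAIN}) reads
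\be
 E/N=3T_0\,\frac{c}{c-4}\;\frac{\nu+1}{\nu-3}
 =3\Tav\,\frac{c-3}{c-4}\;\frac{\nu+1}{\nu}.
 \label{NU}
\ee
The first form needs $\nu>3$ and the second $\nu>0$. In this case we can also give
the density $w(\theta)$. Eq.~(\ref{WEAK}) becomes
$(\kappa+\delta\theta)\,w(\theta)=\int_\theta^\infty(\theta/\theta')^\nu w(\theta')\,d\theta'$.
Substitution shows that it is solved, with unit mean, by
\be
 w(\theta)\propto\theta^\nu\left(1+\frac{\nu+1}{a-1}\,\theta\right)^{-\nu-1-a},
\ee
a distribution also met in risk theory \cite{GP}. For soft radiation,
$\nu\to\infty$ at fixed $a$, it tends to
\be
 w(\theta)\propto\theta^{-a-1}e^{-(a-1)/\theta}.
 \label{GAMMA}
\ee
Then eq.~(\ref{ATTR}) is the Tsallis distribution (\ref{TS}) with $b=(c-4)\Tb$. In
this limit the losses act as a multiplicative noise, in accord with
Refs.~\cite{WW,BJ,CPT}. The Tsallis plasma of Ref.~\cite{BP} is thus, for any
$c>4$, the soft limit of our solutions. Among the collinear models it has the
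lowest $E/N$ at given slope and power.

\section{Exact Tsallis solutions}

We now ask when the attractor is a Tsallis distribution without taking any limit.
By the uniqueness of the Laplace transform, $\theta$ must then have the density
(\ref{GAMMA}). This gives $m(-1)=a/(a-1)$, so eq.~(\ref{BOUND}) excludes collinear
collisions and we have ${\rm Prob}(xy>0)>0$. The function
\be
 \psi_*(u)=\frac{2}{\Gamma(a)}\left(\frac r2\right)^aK_a(r), \qquad r^2=4(a-1)u,
\ee
has to satisfy
\be
 \av{\psi_*(xu)\psi_*(yu)}=(1+\kappa u)\,\psi_*-\delta\,u\,\psi_*' .
 \label{STAT}
\ee

Both sides can be continued analytically around $u=0$, because $x$ and $y$ are
bounded. After $l$ turns $\psi_*$ becomes $\psi_*+c_lD$ with $D=(r/2)^aI_a(r)$. Here
$c_l$ is a nonzero constant times $e^{2\pi ila}-1$ for non-integer $a$, and times
$l$ for integer $a$ (Ref.~\cite{DLMF}, eq.~10.34.2). At a fixed $u>0$,
eq.~(\ref{STAT}) is then a quadratic equation for $c_l$. Its leading coefficient
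$\av{D(xu)D(yu)}$ is positive, so $c_l$ can take at most two values. This forces
$e^{2\pi ia}=-1$, that is, $a=L+1/2$ with an integer $L\ge1$.

For such $a$ one has $\psi_*=e^{-r}P(r)$, where $P$ is a polynomial of degree $L$
with positive coefficients and $P(0)=1$. With $\alpha=\sqrt x$ and $\beta=\sqrt y$,
eq.~(\ref{STAT}) turns into
\be
 \av{e^{(1-\alpha-\beta)r}P(\alpha r)P(\beta r)}
 =\left[1+\frac{\kappa r^2}{4(a-1)}\right]P+\frac{\delta r}{2}\,(P-P').
 \label{POLY}
\ee
Both sides are entire, so this holds for all real $r$. The right hand side is a
polynomial. The limit $r\to+\infty$ therefore shows that $\alpha+\beta\ge1$ with
probability one.

For $r\to-\infty$ we choose $R$ such that $(-1)^LP(r)\ge1$ for $r\le-R$. If
$\min(\alpha,\beta)\,|r|<R$, the exponential factor is at most $e^R$, because
$\alpha,\beta\le1$. These events contribute at most a polynomial. All other events
contribute positively. If $\alpha+\beta>1+\eta$ had a positive probability for some
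$\eta>0$, then $\min(\alpha,\beta)>\eta$ on this set, and the left hand side would
grow at least as $e^{\eta|r|}$. Hence $\alpha+\beta=1$ with probability one.

The left hand side of eq.~(\ref{POLY}) is now a polynomial of degree $2L$. The right
hand side has degree $L+1$ for $\kappa=0$ and $L+2$ for $\kappa>0$. Only two cases
remain, and in both $\gamma=1-\av{\alpha^2+\beta^2}=2\av{\alpha\beta}$. For $L=1$
and $\kappa=0$ we have $P=1+r$, and eq.~(\ref{POLY}) is the identity
\be
 1+r+\av{\alpha\beta}r^2=1+r+\frac{\gamma}{2}\,r^2 .
\ee
Condition (\ref{COND}) holds, since $\Lambda$ is strictly concave and vanishes at
$1$ and $3/2$. For $L=2$ we have $P=1+r+r^2/3$, and eq.~(\ref{POLY}) reads
\be
 1+r+\frac{1+\av{\alpha\beta}}{3}r^2+\frac{\av{\alpha\beta}}{3}r^3+\frac{\av{xy}}{9}r^4
 =1+r+\frac{2+\gamma}{6}r^2+\frac{\gamma}{6}r^3+\frac{\kappa}{18}r^4 .
\ee
It is true if and only if $\kappa=2\av{xy}$, and then $0<\kappa<\gamma$.

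We conclude that {\em the attractor is exactly a Tsallis distribution if and only if
$\sqrt x+\sqrt y=1$ for all outgoing partons, with $\av{xy}>0$, and either
$\kappa=0$ or $\kappa=2\av{xy}$. The power is $c=9/2$ in the first case and $c=11/2$
in the second.} The transform $(1+r)e^{-r}$ of the first case is known from the
one-dimensional granular gas \cite{BMP} and from models of wealth exchange
\cite{Slanina,BT}.

Both cases occur in a closed plasma. Let each collision produce four partons of
equal energy, in two back-to-back pairs at $90^\circ$ in the center of mass frame.
Then $x=y=1/4$ and $dn/dt=\sigma n^2$. In a static box, for $t<1/(\sigma n_0)$,
\be
 f(k,t)=\frac{f_0}{(1-\sigma n_0t)^4}
 \left[1+\frac{k}{b_0(1-\sigma n_0t)}\right]^{-c}
 \label{EXACT}
\ee
solves the full nonlinear equation, with $c=9/2$ for $\kappa=0$ and $c=11/2$ for
$\kappa=1/8$. Here $f_0$ is fixed by the initial density $n_0$. No deformation of the
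entropy, of molecular chaos or of energy conservation is involved.

\section{Numerical values}

We first evaluate the power for the simplest closed plasma, with isotropic elastic
collisions and $2\to3$ collisions of constant matrix element. Both have constant
cross sections. Let $\chi=\sigma_{23}/\sigma$ and $\kappa=0$. Two-body and three-body
phase space give the densities $1$ and $2(1-x)$ for $x$. With $\bar n=2+\chi$ we get
\be
 (2+\chi)\Lambda(s)=2+\chi-\chi s-\frac{4(1-\chi)}{s+1}-\frac{12\chi}{(s+1)(s+2)}
 =\frac{(s-1)\left[2(s+2)-\chi(s^2+3s-2)\right]}{(s+1)(s+2)} .
\ee
Condition (\ref{COND}) holds for all $0<\chi\le1$, and the power is determined by
\be
 \frac{\sigma_{23}}{\sigma}=\frac{2(c-1)}{c^2-3c-2}.
\ee
Pure $2\to3$ multiplication gives exactly $c=5$. The fractions $\chi=1/2$ and $1/3$
give $c=6.7$ and $8.5$. These values lie in the range 4--10 quoted in Ref.~\cite{BP}.
For $\chi=1/3$, eq.~(\ref{RATE}) with $s=2$ shows that the distance from the
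attractor falls at least as $N^{-4/3}$ with the parton number.

Next we require $E/N=1$ GeV at an inverse slope of 175 MeV, so that
$(E/N)/(3T)=40/21$. Let the slope be $T_0$, as in Ref.~\cite{BP}. For collinear
emission eq.~(\ref{BOUND}) demands $c>160/19=8.42$. Conversely, by eq.~(\ref{NU}),
{\em every such power is realized}, with
\be
 \nu=\frac{141c-480}{19c-160}.
\ee
For instance $c=10$ belongs to $\nu=31$. The single power found in Ref.~\cite{BP} is
the end point of this family. If the slope is $\Tav$, the same argument gives the
range $c>97/19=5.11$.

The fit is also possible in a closed plasma. Let both colliding partons split
collinearly into two, with any distribution of $z$ symmetric about $1/2$. Then
$G(1)=1/2$, and for $\Tav=175$ MeV eq.~(\ref{MAIN}) becomes
\be
 21\,G(0)+19\,G(a)=20 .
 \label{FIT}
\ee
Equal sharing, $z=1/2$, gives $a=a_0\approx3.076$. No other splitting gives less.
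Indeed, put $H(z)=-21\ln z+19(1-z^{a_0})/a_0$. Then
\be
 H''(z)+H''(1-z)\ge168-19(a_0-1)>0,
\ee
so $\av H\ge H(1/2)=20$. Since $G$ decreases, eq.~(\ref{FIT}) requires $a\ge a_0$.
For the densities proportional to $[z(1-z)]^{l-1}$ and a fixed $a>a_0$, the left hand
side of eq.~(\ref{FIT}) is continuous in $l$. It exceeds 20 at $l=1$ and is below 20
for $l\to\infty$. Hence {\em binary splitting fits both values exactly for the powers
$c\ge a_0+3\approx6.08$}. Two examples are
\be
 \begin{array}{llll}
 6z(1-z): & G(s)=\displaystyle\frac{s+5}{(s+2)(s+3)}, & \kappa=7/19, & c=10.1,\\[4mm]
 30z^2(1-z)^2:\quad & G(s)=\displaystyle\frac{s^2+12s+47}{(s+3)(s+4)(s+5)},\quad
 & \kappa=0.31,\quad & c=7.9 .
 \end{array}
\ee

Finally, a closed plasma can also have $T_0=175$ MeV. Take $\kappa=0$. Let a fraction
$\omega$ of the outgoing partons come from the $2\to4$ process of eq.~(\ref{EXACT}),
and the rest from elastic scattering at $90^\circ$, where $x=y=1/2$. For all
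$0\le\omega\le1$ we have $\Lambda(5/4)>0.02$, hence $\lambda(5/4)<0.98$. The iteration
of eq.~(\ref{FIX}) converges uniformly in $\omega$, so $\psi_*(u)$ is continuous in
$\omega$. By compactness $\psi_*(1)\le e^{-2C}$ with a common $C>0$. Eq.~(\ref{FIX})
gives $\theta\ge(\theta_1+\theta_2)/4$, which implies $\psi_*(4u)\le\psi_*(u)^2$ and thus
$\psi_*(u)\le e^{-C\sqrt u}$ for $u\ge1$. The moments
$m(-l)=\int_0^\infty u^{l-1}\psi_*\,du/\Gamma(l)$ are therefore continuous in $\omega$.
The ratio $(E/N)/(3T_0)$ is 1 at $\omega=0$ and 9 at $\omega=1$, so it passes through
$40/21$. We have no closed formula for this value of $\omega$.

\section{Conclusion}

We have shown that a massless plasma needs no anomalous statistics in order to
develop a power-law tail. Scale invariant parton production in the ordinary
Boltzmann equation leads to a unique superposition of thermal spectra. Its power
follows from the inclusive cross section, and its energy and entropy per particle
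exceed the thermal values at the same slope.

For collinear emission the Tsallis relation between $E/N$, slope and power is a sharp
lower bound, approached for soft radiation. The values $E/N=1$ GeV and $T=175$ MeV
are compatible with a whole range of powers, which we have determined. Without a soft
limit the Tsallis form is exact only for $c=9/2$ and $c=11/2$.

The results are exact within the model, but they are not a calculation in QCD. The
energy scale is set by the moment of hadronization, and the cross sections are inputs.
Coherence effects and the running coupling break Feynman scaling. We have not treated
anisotropic flow, parton masses or a finite baryon density. In a closed plasma the
fugacity grows as $N^4$, so inverse reactions eventually become important and restore
the Gibbs distribution. The power law thus belongs to the stage of chemical
undersaturation. How much of it survives until hadronization is the natural next
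question.

\begin{thebibliography}{99}
\bibitem{CR} J. Cleymans and K. Redlich, Phys. Rev. Lett. {\bf 81}, 5284 (1998).
\bibitem{BP} T. S. Bir\'o and G. Purcsel, {\em A Non-Extensive Model for Quark Matter Produced in Heavy Ion Collisions}, hep-ph/0403038.
\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{Lima} J. A. S. Lima, R. Silva and A. R. Plastino, Phys. Rev. Lett. {\bf 86}, 2938 (2001).
\bibitem{Lavagno} A. Lavagno, Phys. Lett. A {\bf 301}, 13 (2002).
\bibitem{NEBE} T. S. Bir\'o and G. Purcsel, Phys. Rev. Lett. {\bf 95}, 162302 (2005).
\bibitem{WR} D. B. Walton and J. Rafelski, Phys. Rev. Lett. {\bf 84}, 31 (2000).
\bibitem{BJ} T. S. Bir\'o and A. Jakov\'ac, Phys. Rev. Lett. {\bf 94}, 132302 (2005).
\bibitem{WW} G. Wilk and Z. W{\l}odarczyk, Phys. Rev. Lett. {\bf 84}, 2770 (2000).
\bibitem{BeckCohen} C. Beck and E. G. D. Cohen, Physica A {\bf 322}, 267 (2003).
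\bibitem{BBV} T. S. Bir\'o, G. G. Barnaf\"oldi and P. V\'an, Physica A {\bf 417}, 215 (2015).
\bibitem{Deppman1} A. Deppman, E. Meg\'{\i}as and D. P. Menezes, Phys. Rev. D {\bf 101}, 034019 (2020).
\bibitem{Deppman2} A. Deppman, T. Bhattacharyya, M. Rybczy\'nski, G. Wilk and Z. W{\l}odarczyk, arXiv:2611.03757.
\bibitem{Laor} A. Laor and I. Gitelman, arXiv:2604.04659.
\bibitem{Wong} C.-Y. Wong, G. Wilk, L. J. L. Cirto and C. Tsallis, Phys. Rev. D {\bf 91}, 114027 (2015).
\bibitem{Kapusta} J. I. Kapusta, arXiv:2106.06824.
\bibitem{Bazow} D. Bazow, G. S. Denicol, U. Heinz, M. Martinez and J. Noronha, Phys. Rev. Lett. {\bf 116}, 022301 (2016).
\bibitem{Hu} J. Hu, arXiv:2411.16448.
\bibitem{Wei} L. Wei, Y. Wang, J. Hu and B. Chen, arXiv:2609.26845.
\bibitem{Bobylev} A. V. Bobylev, Sov. Phys. Dokl. {\bf 20}, 820 (1976).
\bibitem{GTW} E. Gabetta, G. Toscani and B. Wennberg, J. Stat. Phys. {\bf 81}, 901 (1995).
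\bibitem{EB} M. H. Ernst and R. Brito, J. Stat. Phys. {\bf 109}, 407 (2002).
\bibitem{KB} P. L. Krapivsky and E. Ben-Naim, J. Phys. A {\bf 35}, L147 (2002).
\bibitem{BCG} A. V. Bobylev, C. Cercignani and I. M. Gamba, Commun. Math. Phys. {\bf 291}, 599 (2009).
\bibitem{BL} F. Bassetti and L. Ladelli, arXiv:1003.5527.
\bibitem{Liu} Q. Liu, Stoch. Proc. Appl. {\bf 86}, 263 (2000).
\bibitem{Chem} T. S. Bir\'o, E. van Doorn, B. M\"uller, M. H. Thoma and X.-N. Wang, Phys. Rev. C {\bf 48}, 1275 (1993).
\bibitem{Feynman} R. P. Feynman, Phys. Rev. Lett. {\bf 23}, 1415 (1969).
\bibitem{Gaisser} T. K. Gaisser, {\em Cosmic Rays and Particle Physics} (Cambridge University Press, 1990).
\bibitem{BY} J. Bertoin and M. Yor, Probab. Surveys {\bf 2}, 191 (2005).
\bibitem{GP} H. K. Gjessing and J. Paulsen, Stoch. Proc. Appl. {\bf 71}, 123 (1997).
\bibitem{CPT} S. Cordier, L. Pareschi and G. Toscani, J. Stat. Phys. {\bf 120}, 253 (2005).
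\bibitem{DLMF} F. W. J. Olver {\em et al.} (eds.), {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{BMP} A. Baldassarri, U. Marini Bettolo Marconi and A. Puglisi, Europhys. Lett. {\bf 58}, 14 (2002).
\bibitem{Slanina} F. Slanina, Phys. Rev. E {\bf 69}, 046102 (2004).
\bibitem{BT} F. Bassetti and G. Toscani, arXiv:1002.3689.
\end{thebibliography}

\end{document}
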